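\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem*{REM}{Remark}
\newcommand{\rw}{\mathbf{rw}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\cw}{\mathbf{cw}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}
\title{Rank-width of Random Graphs\\ via Connected Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Lee and Oum (2012) proved that the rank-width of the random graph $G(n,p)$ is asymptotically almost surely
(i) $\lceil n/3\rceil-O(1)$ for constant $p\in(0,1)$,
(ii) $\lceil n/3\rceil-o(n)$ for $1/n\ll p\le 1/2$,
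(iii) linear in $n$ for $p=c/n$ with $c>1$, and
(iv) at most $2$ for $p\le c/n$ with $c<1$.
We give a short, self-contained proof. The main observation is that a graph with small rank-width and a large component has a \emph{connected} set of intermediate size and small cutrank. The difficult case (iii) then follows from Cayley's formula and the same random matrix estimate that gives (i) and (ii). No expander, sprinkling or control of degrees is needed.
\end{abstract}

\section{Introduction}

The \emph{rank-width} $\rw(G)$ of a graph $G$, defined by Oum and Seymour~\cite{OS}, is small when $G$ can be split recursively along cuts whose adjacency matrices have low rank. Section~\ref{sec:prelim} contains the formal definition. Much of the interest in this parameter is algorithmic, since a bound on it makes a wide range of hard problems tractable~\cite{CMR}.

Let $G(n,p)$ be the random graph on $\{1,\dots,n\}$ whose edges are present independently, each with probability $p$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Our purpose is to give a simple proof of the following theorem.

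\begin{THM}[Lee, Lee and Oum~\cite{LLO}]\label{thm:main}
Let $G=G(n,p)$.
\begin{enumerate}[(i)]
\setlength{\itemsep}{1pt}
\item For constant $p\in(0,1)$, a.a.s.\ $\rw(G)=\lceil\frac n3\rceil-O(1)$.
\item For $\frac1n\ll p\le\frac12$, a.a.s.\ $\rw(G)=\lceil\frac n3\rceil-o(n)$.
\item For each constant $c>1$ there is $r=r(c)>0$ such that, for $p=c/n$, a.a.s.\ $\rw(G)\ge rn$.
\item For $p\le c/n$ with a constant $c<1$, a.a.s.\ $\rw(G)\le 2$.
\end{enumerate}
\end{THM}

The difficulty lies in (iii). The proof in \cite{LLO} starts from a linear-sized expander in the giant component, supplied by a deep theorem of Benjamini, Kozma and Wormald~\cite{BKW}. Krivelevich~\cite{Kri} later found such an expander by an elementary iteration, using the edge density of the giant component and local sparseness. The simplest earlier proof that we know is by Do, Erde and Kang~\cite{DEK}. Following Luczak and McDiarmid~\cite{LM}, they expose the edges in two rounds, count the small cuts of a large tree found in the first round, and show that the second round adds many edges to each of these cuts that is balanced. All these arguments bound the number of \emph{edges} in a cut. To pass to its \emph{rank}, they need a lemma on the edges at vertices of high degree and another on the rank of sparse matrices.

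Here we bound the rank directly, in a single round. In (i) and (ii), a fixed cut is so unlikely to have low rank that one can take a union bound over all balanced cuts. When $c$ is close to $1$ there are too many cuts for this. However, Lemma~\ref{lem:cut}(ii) shows that, at the cost of a factor of $2$, it suffices to consider cuts with a small connected side. The expected number of connected sets of size $a$ is at most $n(ec)^a$, and for small $a/n$ each has low cutrank with probability roughly $e^{-ca}$. Thus (iii) comes down to the inequality $ce^{1-c}<1$.

This is the classical calculation that excludes components of intermediate size, which goes back to Erd\H{o}s and R\'enyi~\cite{ER}. Counting spanning trees in this way has also been used to study the expansion of connected sets, by Fountoulakis and Reed~\cite{FR} and by Diskin, Erde, Kang and Krivelevich~\cite{DEKK}, among others. Our contribution is Lemma~\ref{lem:cut}(ii), together with the observation that the calculation works for cutrank. The proof of (i) and (ii) is a condensed form of the one in \cite{LLO}, and the proof of (iv) is standard. Both are given in full.

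Theorem~\ref{thm:main} also has consequences for clique-width $\cw(G)$ and tree-width $\tw(G)$. Linear tree-width had been established for $c>2.36$ by Kloks~\cite{Kloks} and for $c>2.162$ by Gao~\cite{Gao}, who asked whether the constant could be lowered. As noted in \cite{LLO}, part (iii) settles this.

\begin{COR}
For each constant $c>1$, the clique-width and the tree-width of $G(n,c/n)$ are a.a.s.\ $\Omega(n)$.
\end{COR}
\begin{proof}
Every graph satisfies $\rw(G)\le\cw(G)$ by \cite{OS} and $\rw(G)\le\tw(G)+1$ by \cite{Oum}. Apply Theorem~\ref{thm:main}(iii).
\end{proof}

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a simple graph on $n$ vertices. A set $A\subseteq V$ is \emph{connected} if the induced subgraph $G[A]$ is connected. We identify components with their vertex sets. Write $N_A$ for the submatrix of the adjacency matrix of $G$ with rows $A$ and columns $V\setminus A$. The \emph{cutrank} $\rho(A)$ is the rank of $N_A$ over $\mathbb F_2$. Clearly $\rho(A)=\rho(V\setminus A)\le|A|$.

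A \emph{rank-decomposition} of $G$ is a rooted tree with leaf set $V$ in which every other node has exactly two children. The set of leaves at or below a node is called a \emph{cluster}. Thus $V$ is a cluster, and each cluster with more than one vertex is the disjoint union of two smaller clusters. The \emph{width} of the decomposition is the largest cutrank of a cluster, and $\rw(G)$ is the least width of a rank-decomposition. This agrees with the usual definition by unrooted trees with degrees $1$ and $3$, because neither subdividing an edge to create a root nor suppressing the root changes the cuts displayed by the tree.

For $n\ge3$, split $V$ into three nonempty parts of size at most $\lceil n/3\rceil$, and take a decomposition in which each part is a cluster. Every cluster, or its complement, lies inside one part. Hence
\begin{equation}\label{eq:upper}
\rw(G)\le\lceil n/3\rceil .
\end{equation}

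Our lower bounds rest on the next lemma. Its first part is standard, and its second part is the key to the sparse case.

\begin{LEM}\label{lem:cut}
Let $G$ be a graph and let $m\ge1$ be a real number.
\begin{enumerate}[(i)]
\setlength{\itemsep}{1pt}
\item If $G$ has more than $m$ vertices, then there is a set $A$ with $m<|A|\le2m$ and $\rho(A)\le\rw(G)$.
\item If $G$ has a component with more than $m$ vertices, then there is a connected set $A$ with $m<|A|\le 2m$ and $\rho(A)\le2\,\rw(G)$.
\end{enumerate}
\end{LEM}
\begin{proof}
Fix a rank-decomposition of width $\rw(G)$. For (i), let $A$ be a minimal cluster with more than $m$ vertices. It is the union of two clusters of size at most $m$.

For (ii), let $X$ be a minimal cluster such that $G[X]$ has a component $C$ with $|C|>m$. Write $X$ as the disjoint union of two smaller clusters $X_1$ and $X_2$, and call the components of $G[X_1]$ and of $G[X_2]$ \emph{pieces}. Then $C$ is a union of pieces, and by minimality every piece has at most $m$ vertices. Start with one piece in $C$. As long as the current set has at most $m$ vertices, add to it another piece in $C$ that is joined to it by an edge; there is one because $C$ is connected. We end with a connected union of pieces $A$ such that $m<|A|\le2m$.

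For $i=1,2$, the set $A\cap X_i$ is a union of components of $G[X_i]$, so it has no neighbor in $X_i\setminus A$. Therefore the rows of $N_A$ indexed by $A\cap X_i$ form, apart from zero columns, a submatrix of $N_{X_i}$. It follows that $\rho(A)\le\rho(X_1)+\rho(X_2)\le2\,\rw(G)$.
\end{proof}

\section{Rank-width of dense random graphs}

We first estimate the probability that a given set has small cutrank. This is the argument of \cite[Section~3]{LLO}, stated for cuts of any size so that it can be used again in Section~\ref{sec:sparse}.

\begin{PROP}\label{prop:rank}
Let $0<p<1$ and $q=\min(p,1-p)$. Let $A$ be a fixed set of $a$ vertices of $G(n,p)$, and let $k$ be an integer with $0\le k\le a\le n/2$. Then
\[
\Prob\bigl(\rho(A)\le k\bigr)\le\binom ak(1-q)^{(a-k)(n-a-k)} .
\]
\end{PROP}
\begin{proof}
If $\rho(A)\le k$, then some $k$ rows of $N_A$ span all its rows. Fix one of the $\binom ak$ sets of $k$ rows, reveal these rows, and let $U$ be their span. Since $\dim U\le k$, we can select $k$ columns such that a vector of $U$ is determined by its entries in them. Reveal these columns as well. If all rows are to lie in $U$, then each of the $(a-k)(n-a-k)$ unrevealed entries has at most one permitted value. These entries are independent, and each takes a prescribed value with probability at most $1-q$.
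\end{proof}

A union bound over all balanced cuts now settles the dense case.

\begin{THM}\label{thm:dense}
Let $n\ge3$, $0<p<1$ and $q=\min(p,1-p)$. With probability at least $1-0.9^n$,
\[
\Bigl\lceil\frac n3\Bigr\rceil-\frac9q\le\rw(G(n,p))\le\Bigl\lceil\frac n3\Bigr\rceil .
\]
\end{THM}
\begin{proof}
The upper bound is \eqref{eq:upper}. Let $k$ be the largest integer less than $\lceil n/3\rceil-9/q$. Then $k<n/3$, and we may assume that $k\ge0$. If $\rw(G(n,p))\le k$, then Lemma~\ref{lem:cut}(i) with $m=n/3$ gives, after taking the complement if necessary, a set of cutrank at most $k$ whose size $a$ satisfies $\lceil n/3\rceil\le a\le n/2$. For such $a$ we have $a-k\ge9/q$ and $n-a-k\ge n/6$. By Proposition~\ref{prop:rank}, the probability that such a set exists is at most
\[
2^n\cdot2^n\,e^{-q\cdot\frac9q\cdot\frac n6}=(4e^{-3/2})^n<0.9^n .\qedhere
\]
\end{proof}

The error $9/q$ is $O(1)$ for constant $p$, and is $o(n)$ for $1/n\ll p\le1/2$. This proves parts (i) and (ii) of Theorem~\ref{thm:main}.

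\section{Rank-width of sparse random graphs}\label{sec:sparse}

In this section we prove parts (iii) and (iv). All that we need to know about the giant component is that it exists.

\begin{THM}[Erd\H{o}s and R\'enyi~\cite{ER}]\label{thm:giant}
For each $c>1$ there is $\beta>0$ such that $G(n,c/n)$ a.a.s.\ has a component with more than $\beta n$ vertices.
\end{THM}

\begin{REM}
For completeness we recall a proof, in the manner of Krivelevich and Sudakov~\cite{KS}. Choose $\theta>0$ with $c(1-\theta-\theta^2)>1+\theta$, and put $\beta=\theta^2$. Explore the components one after another, testing each discovered vertex in turn for adjacency to all undiscovered vertices. The tests succeed independently with probability $c/n$, and each success discovers a new vertex. If no component has more than $\beta n$ vertices, then at some moment a component has just been completed and the number $u$ of discovered vertices satisfies $\theta n\le u\le\theta(1+\theta)n$. By then at least $u(n-u)\ge t:=\lceil\theta(1-\theta-\theta^2)n^2\rceil$ tests have been made, with at most $u$ successes. But $\Prob\bigl(\Bin(t,c/n)\le\theta(1+\theta)n\bigr)\to0$, by Chebyshev's inequality and the choice of $\theta$.
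\end{REM}

We obtain (iii) by repeating the union bound of the previous section over connected sets only.

\begin{THM}\label{thm:super}
For each $c>1$ there is $r>0$ such that a.a.s.\ $\rw(G(n,c/n))\ge rn$.
\end{THM}
\begin{proof}
Put $\kappa=c-1-\ln c>0$ and $\alpha=\min\bigl(\beta,\frac{\kappa}{4c}\bigr)<\frac14$, with $\beta$ as in Theorem~\ref{thm:giant}. Choose $\delta\in(0,\alpha)$ so small that $\delta\ln(e/\delta)+c\delta\le\kappa\alpha/4$. Let $p=c/n$, $G=G(n,p)$ and $k=\lfloor\delta n\rfloor$, where $n$ is large enough that $p\le1/2$ and $\alpha n\ge1$.

For an integer $a$ with $\alpha n<a\le2\alpha n$, let $Z_a$ be the number of connected sets $A$ with $|A|=a$ and $\rho(A)\le k$. If $A$ is connected, then $G$ contains one of the $a^{a-2}$ trees on $A$. The edges inside $A$ are independent of $N_A$, so Proposition~\ref{prop:rank} gives
\[
\Ex[Z_a]\le\binom na a^{a-2}p^{a-1}\cdot\binom ak e^{-p(a-k)(n-a-k)} .
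\]
From $\binom nj\le(en/j)^j$ we get $\binom na a^{a-2}p^{a-1}\le n(ec)^a=ne^{(c-\kappa)a}$ and $\binom ak\le\binom nk\le(e/\delta)^{\delta n}$. Moreover, since $ca/n\le2c\alpha\le\kappa/2$,
\[
p(a-k)(n-a-k)\ge p\bigl(a(n-a)-kn\bigr)\ge\Bigl(c-\frac\kappa2\Bigr)a-c\delta n .
\]
Hence
\[
\Ex[Z_a]\le n\exp\Bigl(-\frac{\kappa a}2+\delta n\ln\frac e\delta+c\delta n\Bigr)\le ne^{-\kappa\alpha n/4}.
\]
Summing over the at most $n$ values of $a$, we see that a.a.s.\ every connected set $A$ with $\alpha n<|A|\le2\alpha n$ has $\rho(A)>\delta n$.

On the other hand, by Theorem~\ref{thm:giant} and Lemma~\ref{lem:cut}(ii) with $m=\alpha n$, a.a.s.\ some such set has $\rho(A)\le2\,\rw(G)$. So we may take $r=\delta/2$.
\end{proof}

\begin{REM}
The method also gives a good constant when $c=1+\varepsilon$ for small fixed $\varepsilon>0$. The giant component then a.a.s.\ has $(2\varepsilon+O(\varepsilon^2))n$ vertices~\cite{ER}, so Lemma~\ref{lem:cut}(ii) applies with $m=\alpha n$ for $\alpha=\varepsilon/8$. Let $Y_a$ be the number of components of size $a$, where $\alpha n<a\le2\alpha n$. Exploring from a single vertex as above and applying Chernoff's bound, we get
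\[
\Ex[Y_a]\le n\,\Prob\bigl(\Bin(a(n-a),p)\le a\bigr)\le ne^{-\varepsilon^2a/16},
\]
because the mean of this binomial lies between $(1+\varepsilon/2)a$ and $2a$. A connected set of size $a$ is a component with probability $(1-p)^{a(n-a)}$. Comparing this with Proposition~\ref{prop:rank} yields
\[
\Ex[Z_a]\le\binom nk(1-p)^{-kn}\,\Ex[Y_a]\le n\exp\Bigl(\Bigl(\delta\ln\frac e\delta+2c\delta-\frac{\varepsilon^3}{128}\Bigr)n\Bigr).
\]
Thus one can take $r=\Omega(\varepsilon^3/\ln(1/\varepsilon))$, whereas the direct proof in \cite{DEK} gives $\Omega(\varepsilon^3/\ln^3(1/\varepsilon))$. By a different argument, \cite{DEK} shows that the rank-width is a.a.s.\ $\Theta(\varepsilon^3n)$ when $\varepsilon\to0$ and $\varepsilon^3n\to\infty$.
\end{REM}

It remains to prove (iv).

\begin{THM}
If $c<1$ is a constant and $p\le c/n$, then a.a.s.\ $\rw(G(n,p))\le2$.
\end{THM}
\begin{proof}
A component with more than one cycle contains three internally disjoint paths with the same ends, or two cycles with exactly one common vertex, or two disjoint cycles joined by a path. Each of these graphs consists of a path $v_1\dots v_j$ and two further edges, which join $v_1$ and $v_j$ respectively to vertices of the path. The expected number of such subgraphs is at most
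\[
\sum_{j\ge1}n^jj^2p^{j+1}\le\frac1n\sum_{j\ge1}j^2c^{j+1}=o(1).
\]
So a.a.s.\ every component is a tree with at most one extra edge.

Every tree has a rank-decomposition of width at most $1$, by induction on its order. Indeed, when a pendant vertex $v$ is attached to a vertex $u$, replace the leaf $u$ of the decomposition by a node with children $u$ and $v$. The clusters $\{u\}$ and $\{v\}$ have cutrank at most $1$, and at every other node the matrix only gains a zero row or column. An extra edge changes at most one entry of each matrix $N_A$, so every component has a decomposition of width at most $2$. Finally, joining these decompositions two at a time under new roots does not increase the width, as there are no edges between components.
\end{proof}

\end{document}
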